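\documentclass[final]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{frontmatter}
\title{The Erd\H{o}s matching bound for properly edge-coloured hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_1,\dots,H_s$ be properly edge-coloured $k$-uniform hypergraphs on the same $n$ vertices.
A rainbow transversal consists of $s$ disjoint edges of distinct colours, one from each $H_i$.
We show that a rainbow transversal exists if $n\ge 1000ks$ and each $H_i$ has more than $\binom nk-\binom{n-s+1}k$ edges.
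This proves a conjecture of Huang, Li and Wang, who needed $n\ge 3k^2s$.
For $s\ge3$ and large $k$, we lower the constant $1000$ to $1+\eps$, which is asymptotically best possible.

For each $k\ge3$ and all large $n$, we also determine the exact number of edges needed for every $s\le n/k$.
The answer is the bound in the Erd\H{o}s matching conjecture.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $H$ be a $k$-graph, that is, a $k$-uniform hypergraph, where $k\ge2$.
We identify $H$ with its edge set and denote its number of edges by $e(H)$.
A \emph{matching} is a set of pairwise disjoint edges.
An edge-colouring of $H$ is \emph{proper} if every colour class is a matching, and a set of edges is \emph{rainbow} if no colour is repeated on it.
Given $k$-graphs $H_1,\dots,H_s$ on a common vertex set, a \emph{transversal} is a choice of pairwise disjoint edges $e_1\in H_1,\dots,e_s\in H_s$.
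If each $H_i$ has an edge-colouring $c_i$, then the transversal is \emph{rainbow} if $c_1(e_1),\dots,c_s(e_s)$ are distinct.
The colourings may share colours, and they need not agree on common edges.

Two $k$-graphs on $n\ge ks$ vertices are easily seen to have no matching of size~$s$.
One is the \emph{cover} $\A(S)$, which consists of all $k$-sets meeting a set $S$ of $s-1$ vertices.
The other is the clique on $ks-1$ vertices.
Put
\[
h(n,k,s)=\binom nk-\binom{n-s+1}k,\qquad g(n,k,s)=\max\left\{h(n,k,s),\binom{ks-1}k\right\}.
\]
Erd\H{o}s~\cite{erdos} conjectured that more than $g(n,k,s)$ edges force a matching of size~$s$.
Frankl~\cite{frankl} proved this for $n\ge 2ks$.
Recently, Chi, Sun and Wang~\cite{csw} proved it for each fixed $k$ and all large $s$.

Aharoni and Howard~\cite{ah} and Huang, Loh and Sudakov~\cite{hls} conjectured that the same bound on each $H_i$ forces a transversal.
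This was shown for $n>3k^2s$ in~\cite{hls}, and for $n\ge12ks\log(e^2s)$ by Frankl and Kupavskii~\cite{fk1}.
Linear ranges were obtained by Kupavskii~\cite{kup} for large $s$ and by Keevash, Lifshitz, Long and Minzer~\cite{kllm} for all $s$.
Ling~\cite{ling} has now proved the conjecture for all but finitely many triples $(n,k,s)$.

Much less is known about rainbow transversals.
One difficulty is that shifting, the main tool in most of the work above, does not preserve proper edge-colourings.
To our knowledge, the best result is the following; see~\cite{bpr} for an Ore-type analogue.

\begin{thm}[Huang, Li and Wang~\cite{hlw}]\label{thm:hlw}
Let $H_1,\dots,H_s$ be properly edge-coloured $k$-graphs on the same $n\ge3k^2s$ vertices.
If $e(H_i)>h(n,k,s)$ for all $i$, then there is a rainbow transversal.
\end{thm}

Huang, Li and Wang conjectured that $n\ge Cks$ suffices for some absolute constant $C$.
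We prove their conjecture.

\begin{thm}\label{thm:linear}
Let $H_1,\dots,H_s$ be properly edge-coloured $k$-graphs on the same $n\ge1000ks$ vertices.
If $e(H_i)>h(n,k,s)$ for all $i$, then there is a rainbow transversal.
\end{thm}

For large $k$ we obtain the asymptotically optimal constant.
(If $s\ge3$ and $n=ks$, then the clique has more than $h(n,k,s)$ edges.)

\begin{thm}\label{thm:large}
For every $\eps>0$ there exists $k_0$ such that, for $k\ge k_0$ and $s\ge3$, Theorem~\ref{thm:linear} holds for all $n\ge(1+\eps)ks$.
\end{thm}

Huang, Li and Wang also asked what happens when $s$ is close to $n/k$.
They observed that the bound $g(n,k,s)$ fails for $s=2$ and $n=2k$.
We show that each $k\ge3$ admits only finitely many such exceptions.

\begin{thm}\label{thm:fixed}
For every $k\ge3$ there exists $n_0$ such that the following holds for $n\ge n_0$ and $1\le s\le n/k$.
If $H_1,\dots,H_s$ are properly edge-coloured $k$-graphs on the same $n$ vertices and $e(H_i)>g(n,k,s)$ for all $i$, then there is a rainbow transversal.
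\end{thm}

The cover and the clique show that the edge bounds in these theorems are sharp.
Taking all $H_i$ equal, we see that in the same ranges the rainbow Tur\'an number (in the sense of~\cite{kmsv}) of a matching equals its Tur\'an number.
Theorems~\ref{thm:large} and~\ref{thm:fixed} combine as follows.

\begin{cor}
Let $\eps>0$.
The conclusion of Theorem~\ref{thm:fixed} holds for all but finitely many triples $(n,k,s)$ with $k,s\ge3$ and $n\ge(1+\eps)ks$.
\end{cor}

Sections~\ref{sec:linear}, \ref{sec:large} and~\ref{sec:fixed} contain the proofs of Theorems~\ref{thm:linear}, \ref{thm:large} and~\ref{thm:fixed}, respectively.
The last two proofs use uncoloured stability theorems from the preprints~\cite{ling} and~\cite{csw}.
The first does not depend on them.

\section{Existence of rainbow transversals}\label{sec:linear}

Put $[s]=\{1,\dots,s\}$ and $(x)_d=x(x-1)\cdots(x-d+1)$.
The \emph{density} of a $j$-graph $F$ on $X$ is $\mu(F)=e(F)/\binom{|X|}j$.
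For $v\notin X$, the \emph{link} of $v$ in $H$ on $X$ consists of the sets $f\subseteq X$ with $f\cup\{v\}\in H$.
We give $f$ the colour of $f\cup\{v\}$, so links in a properly edge-coloured $k$-graph are rainbow.
All random choices are uniform.

Our plan is to find the transversal inside random disjoint blocks of vertices, where two blocks are very unlikely to offer the same colour.
Random matchings were used for the uncoloured problem in~\cite{fk2,kup}.
We also separate vertices of high degree from a part with no such vertices, in the spirit of~\cite{kllm}.

We first recall two standard facts about the Johnson scheme (see~\cite[Chapter~6]{gm}).
Let $|X|=m\ge2j$, and give the $j$-subsets of $X$ the uniform measure.
Every real function $\phi$ on them has an orthogonal decomposition $\phi=\phi_0+\dots+\phi_j$ into eigenfunctions.
Here $\phi_0=\E\phi$, and $\phi_1(e)=\sum_{v\in e}a_v$ for some reals $a_v$ with sum zero.
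If $\bar\phi(B)$ is the mean of $\phi$ over the $j$-subsets of a random $\ell$-set $B$, and $e,e'$ are random disjoint $j$-sets, then
\[
\E\bar\phi(B)^2=\sum_{d=0}^j\frac{(j)_d(m-\ell)_d}{(\ell)_d(m-j)_d}\|\phi_d\|^2,\qquad
\E\phi(e)\phi(e')=\sum_{d=0}^j\frac{(-1)^d(j)_d}{(m-j)_d}\|\phi_d\|^2 .
\]

\begin{prp}\label{prp:var}
Let $F$ be a $j$-graph of density $\mu$ on $m\ge2j$ vertices, with indicator function $\phi$.
\begin{enumerate}
\item[\rm(i)] Let $j\le\ell\le m$ and $\rho=\frac{j(m-\ell)}{\ell(m-j)}\le j/\ell$.
For a random $\ell$-set $B$, the density of $F[B]$ has mean $\mu$ and variance at most $\min\{\rho\mu,\ \rho\|\phi_1\|^2+\rho^2\mu\}$.
\item[\rm(ii)] Let $2\le b\le m/j$.
The number of edges of $F$ among $b$ random disjoint $j$-sets has variance at most $\mu b^2/(b-1)$.
\end{enumerate}
\end{prp}

\begin{proof}
The coefficient of $\|\phi_d\|^2$ in the first identity is at most $\rho^d$, which gives~(i).
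By the second identity, the indicators of two of the $b$ sets have covariance at most $(j/(m-j))^2\mu\le\mu/(b-1)^2$.
This gives (ii).
\end{proof}

Let $\pi_\ell(F)$ be the probability that a random $\ell$-set contains an edge of $F$.
This probability is larger when $F$ has no vertex of high degree.

\begin{lma}\label{lma:growth}
Let $F$ be a $j$-graph of density $\mu>0$ on $m\ge4j$ vertices, and let $j\le\ell\le m$.
Then $1/\pi_\ell(F)\le1+j/(\ell\mu)$.
If $F$ has maximum degree at most $\alpha\binom{m-1}{j-1}$, then
\[
\frac1{\pi_\ell(F)}\le1+\frac j{\ell\mu}\left(\bigl(\alpha+\sqrt{2\mu}\bigr)\frac m{m-j}+\frac j\ell\right).
\]
\end{lma}

\begin{proof}
Let $\phi$ be the indicator function of $F$.
By the Cauchy--Schwarz inequality, $\pi_\ell(F)\ge\mu^2/\E\bar\phi(B)^2$.
Hence Proposition~\ref{prp:var}(i) gives the first bound.
It also gives the second, once we show that $W=\|\phi_1\|^2$ is at most $\mu(\alpha+\sqrt{2\mu})m/(m-j)$.

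Put $A=\sum a_v^2$, $Q=\sum a_v^4$ and $p_r=(j)_r/(m)_r$.
Then $W=(p_1-p_2)A\ge p_1A(m-j)/m$.
Write $\phi_1(e)^2=\sum_{v\in e}a_v^2+\psi(e)$, where $\psi(e)$ is the sum of $a_ua_v$ over ordered pairs of distinct $u,v\in e$.
Since $\sum a_v=0$, expanding the square gives
\[
\|\psi\|^2=2p_2(A^2-Q)+4p_3(2Q-A^2)+p_4(3A^2-6Q)\le2p_2A^2\le 2p_1^2A^2,
\]
where we used $p_4\le p_3\le p_2/4$.
By the degree condition, the inner product of $\phi$ with $e\mapsto\sum_{v\in e}a_v^2$ is at most $\alpha p_1A$.
Therefore
\[
W^2=\langle\phi,\phi_1\rangle^2\le\mu\langle\phi,\phi_1^2\rangle\le\mu\bigl(\alpha p_1A+\sqrt\mu\,\|\psi\|\bigr)\le\mu\bigl(\alpha+\sqrt{2\mu}\bigr)p_1A,
\]
and the bound on $W$ follows.
\end{proof}

The next lemma finds a rainbow transversal in random blocks.
Transversals of hypergraphs of different uniformities are defined as before.

\begin{lma}\label{lma:blocks}
Let $k\ge100$, $k\le\ell\le k^2$, $b\ge20$ and $|X|=m\ge b\ell$.
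Let $F_1,\dots,F_r$ be properly edge-coloured hypergraphs on $X$, each of uniformity $k-1$ or $k$, with $\sum_i1/\pi_\ell(F_i)\le b/3$.
Then, with probability at least $1/10$, the union of $b$ random disjoint $\ell$-sets $B_1,\dots,B_b$ contains a rainbow transversal.
\end{lma}

\begin{proof}
Let $Y_i$ be the number of blocks $B_a$ that contain an edge of $F_i$, and let $y_i=\E Y_i=b\pi_\ell(F_i)$.
We may assume that $y_1\le\dots\le y_r$.
Since $\sum1/y_i\le1/3$, we have $y_i\ge3i$; in particular $r\le b$.
By Proposition~\ref{prp:var}(ii), $\Var Y_i\le20y_i/19$.
So Chebyshev's inequality shows that some $Y_i$ is smaller than $y_i/3$ with probability at most $\frac94\cdot\frac{20}{19}\cdot\frac13<\frac45$.
If this does not happen, then $Y_i\ge i$ for all $i$, and we can greedily give the $F_i$ distinct blocks containing one of their edges.

For each $i$ and each $\ell$-set $B$ containing an edge of $F_i$, fix one such edge $e_i(B)$ in advance.
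Put $b_0=\lfloor m/\ell\rfloor\ge b$, and consider $i\ne i'$ and $a\ne a'$.
Given $B_a$, at most $m/(k-1)\le2k(b_0+1)$ edges of $F_{i'}$ have the colour of $e_i(B_a)$.
Each of them lies in $B_{a'}$ with probability at most $(\ell/(m-\ell))^{k-1}\le(b_0-1)^{1-k}$.
Thus the probability that $e_i(B_a)$ and $e_{i'}(B_{a'})$ share a colour for some such $i,i',a,a'$ is at most $2k(b_0+1)b_0^4(b_0-1)^{1-k}<1/10$.
The lemma follows.
\end{proof}

We need a separate argument when all the $H_i$ are very close to one cover.
For a set $S$ of $s-1$ vertices and $v\in S$, let $\beta(i,v)$ be the density of the complement of the link of $v$ in $H_i$ on $V\setminus S$, where $V$ is the common vertex set.
If $e(H_i)>h(n,k,s)$, then $H_i$ misses fewer than $e(H_i-S)$ edges of $\A(S)$.
Hence
\begin{equation}\label{eqn:beta}
\sum_{v\in S}\beta(i,v)<e(H_i-S)/N,\qquad\text{where } N=\binom{n-s+1}{k-1}.
\end{equation}

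\begin{lma}\label{lma:cover}
Let $s\ge2$ and $n\ge k(s+1)$.
Let $H_1,\dots,H_s$ be properly edge-coloured $k$-graphs on $n$ vertices, each with more than $h(n,k,s)$ edges.
Suppose that $|S|=s-1$, that $e(H_i-S)\le\lambda N$ for all $i$, and that
\begin{equation}\label{eqn:cover}
\lambda+\sqrt{\frac{(k-1)(s-1)}{n-s-k+1}}+s^2\binom{n-s-2k+2}{k-1}^{-1}<1.
\end{equation}
Then there is a rainbow transversal.
\end{lma}

\begin{proof}
Put $X=V\setminus S$ and $m=|X|$.
We may assume that $e(H_s[X])=\beta N$ is the largest of the numbers $e(H_i[X])$, so $0<\beta\le\lambda$.
Averaging~\eqref{eqn:beta} over all orderings of $S$, we find an ordering $v_1,\dots,v_{s-1}$ such that the numbers $\beta_i=\beta(i,v_i)$ have sum at most $\beta$.

For a $k$-set $e\subseteq X$, let $\beta_i(e)$ be the density of the complement of the link of $v_i$ in $H_i$ on $X\setminus e$.
By Proposition~\ref{prp:var}(i), a random $e$ satisfies
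\[
\E\sum_{i<s}(\beta_i(e)-\beta_i)^2\le\frac{(k-1)k\beta}{(m-k)(m-k+1)}.
\]
The density of $H_s[X]$ is $k\beta/(m-k+1)$.
So the sum is at most $(k-1)/(m-k)$ for some $e\in H_s[X]$.
For this edge, the Cauchy--Schwarz inequality gives $\sum_i\beta_i(e)\le\lambda+\sqrt{(k-1)(s-1)/(m-k)}$.

Choose random disjoint $(k-1)$-sets $f_1,\dots,f_{s-1}$ in $X\setminus e$.
The probability that $f_i\cup\{v_i\}\notin H_i$ for some $i$ is at most $\sum_i\beta_i(e)$.
Since links are rainbow, any given two of the sets $e,f_1\cup\{v_1\},\dots,f_{s-1}\cup\{v_{s-1}\}$ receive the same colour with probability at most $1/\binom{m-2k+1}{k-1}$.
By~\eqref{eqn:cover}, some outcome is a rainbow transversal.
\end{proof}

The following key lemma says that one of the last two lemmas always applies.
The set $I$ will be empty until Section~\ref{sec:large}.

\begin{lma}\label{lma:key}
Let $k\ge100$ and $L\ge40$ be integers, and let $0<\lambda\le0.48$.
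Let $H_1,\dots,H_s$ be $k$-graphs on an $n$-set $V$, each with more than $h(n,k,s)$ edges.
Let $I\subsetneq[s]$, and let $v_i$, $i\in I$, be distinct vertices.
Put $V'=V\setminus\{v_i:i\in I\}$, $n'=|V'|$ and $s'=s-|I|$, and suppose that $n'\ge25Lks'$.
Then one of the following holds.
\begin{enumerate}
\item[\rm(A)] There is an $(s-1)$-set $S$ with $e(H_i-S)\le1.01\lambda N$ for all $i\in[s]$.
\item[\rm(B)] There are $I'\subseteq I$ with $|I\setminus I'|\le1$, a set $X\subseteq V'$ with $|X|\ge n'-s'$, and hypergraphs $F_i$ on $X$ for $i\in[s]\setminus I'$, as follows.
Each $F_i$ is a subgraph of $H_i[X]$ or the link in $H_i$ of a vertex $w_i\notin X$.
The vertices $w_i$ and the vertices $v_i$ with $i\in I'$ are all distinct, and
\[
\sum_{i\notin I'}\frac1{\pi_{Lk}(F_i)}\le2.1(s-|I'|)+\frac{0.55|X|}{\lambda L^{3/2}k}.
\]
\end{enumerate}
\end{lma}

\begin{proof}
Put $D=\binom{n'-1}{k-1}$.
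Any $s'$ vertices meet at most $s'\binom{n'-2}{k-2}\le D/(25L)$ of the $(k-1)$-subsets of an $(n'-1)$-set.
In particular,
\begin{equation}\label{eqn:D}
\binom x{k-1}\ge0.999D\qquad\text{for all }x\ge n'-s'-1.
\end{equation}
Suppose that (A) fails.

\begin{clm}\label{clm:assign}
There are $I'$ and $X$ as in {\rm(B)}, a set $J\subseteq[s]\setminus I'$ with $|J|\le s'$, and vertices $w_i$ as in {\rm(B)} for all $i\notin I'\cup J$, such that
\begin{enumerate}
\item[\rm(a)] for $i\notin I'\cup J$, the link of $w_i$ in $H_i$ on $X$ has density at least $0.96/L$;
\item[\rm(b)] for $i\in J$, $H_i[X]$ has at least $\lambda|J|D$ edges and maximum degree at most $D/L$.
\end{enumerate}
\end{clm}

\begin{proof}[Proof of Claim]
Form a bipartite graph by joining $i\in[s]\setminus I$ to $w\in V'$ if $w$ has degree at least $D/L$ in $H_i[V']$.
Take a maximum matching, with edges $iw_i$.
Let $J$ be the set of unmatched indices, $t=|J|$, and let $X$ be the set of unmatched vertices of $V'$.
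Put $I'=I$.
Then (a) holds, and it still holds if $t\ge1$ and we remove one more vertex from $X$.
So we may assume that $t\ge1$.

By K\H{o}nig's theorem, the bipartite graph has a vertex cover consisting of one end of each matching edge.
Let $T$ be its part in $V'$ and put $u=s'-|T|$.
Then $u\ge t$, and exactly $u-t$ matched vertices lie outside $T$.
If $i\in J$, then every vertex outside $T$ has degree less than $D/L$ in $H_i[V']$.
Since $e(H_i[V'])>\binom{n'}k-\binom{n'-s'+1}k$, we deduce from~\eqref{eqn:D} that
\[
e(H_i[X])>\binom{n'-s'+u}k-\binom{n'-s'+1}k-\frac{(u-t)D}L\ge0.974(u-1)D.
\]
If $u\ge2$, then $u-1\ge t/2$ and (b) holds.

So let $u=t=1$ and $J=\{j\}$.
Then $S=V\setminus X$ has $s-1$ vertices.
We may assume that $e(H_j[X])<\lambda D$, as otherwise (b) holds.
Hence $H_j$ misses fewer than $\lambda D$ edges of $\A(S)$.
By~\eqref{eqn:D}, every vertex of $S$ has a link of density at least $1/2$ in $H_j$ on $X$, even after one vertex is removed from $X$.
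Since (A) fails and $N\ge0.999D$, some $i\ne j$ has $e(H_i[X])\ge\lambda D$.
Let $w_j$ be the vertex ($v_i$ or $w_i$) currently assigned to $i$, cancel its assignment to $i$, and put $I'=I\setminus\{i\}$.
If $H_i[X]$ has maximum degree at most $D/L$, then take $J=\{i\}$.
Otherwise let $w_i$ be a vertex of larger degree in $H_i[X]$, remove it from $X$, and take $J=\emptyset$.
In both cases (a) and (b) hold.
\end{proof}

For $i\notin I'\cup J$, let $F_i$ be the link in (a).
By Lemma~\ref{lma:growth}, $1/\pi_{Lk}(F_i)\le1+1/0.96<2.1$.
For $i\in J$, let $F_i$ consist of $\lceil\lambda|J|D\rceil$ edges of $H_i[X]$.
Put $m=|X|$.
By~\eqref{eqn:D}, the density $\mu$ of $F_i$ satisfies $\lambda|J|k/m\le\mu\le1/(50L)$, and Lemma~\ref{lma:growth} applies with $\alpha=1/(0.999L)$.
Hence
\[
\frac1{\pi_{Lk}(F_i)}\le1+\frac1{L\mu}\left(1.01\Bigl(\frac1L+\frac1{5\sqrt L}\Bigr)+\frac1L\right)\le1+\frac{0.55m}{\lambda|J|L^{3/2}k}.
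\]
Summing these bounds gives (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The case $s=1$ is trivial, and Theorem~\ref{thm:hlw} covers $k\le333$.
So let $s\ge2$ and $k>333$.
Apply Lemma~\ref{lma:key} with $L=40$, $\lambda=0.48$ and $I=\emptyset$.
If (A) holds, then Lemma~\ref{lma:cover} applies, as the three terms in~\eqref{eqn:cover} are at most $0.49$, $0.04$ and $0.01$.

If (B) holds, then put $b=\lfloor|X|/(40k)\rfloor\ge24s\ge48$.
We have
\[
\frac1b\sum_{i=1}^s\frac1{\pi_{40k}(F_i)}\le\frac{2.1}{24}+\frac{0.55}{0.48\sqrt{40}}\cdot\frac{49}{48}<\frac13 .
\]
By Lemma~\ref{lma:blocks}, $F_1,\dots,F_s$ have a rainbow transversal.
Adding the vertices $w_i$ to the edges taken from links gives a rainbow transversal of $H_1,\dots,H_s$.
\end{proof}

\section{Rainbow transversals for large uniformity}\label{sec:large}

From now on, $x\ll y$ means that $x$ is sufficiently small in terms of $y$ and the constants to its right.
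In this section the constants implicit in $O(\cdot)$ are absolute.
We use the following stability theorem.

\begin{thm}[Ling~{\cite[Theorem~1.3]{ling}}]\label{thm:ling}
There are absolute constants $K_0,L_0$ with the following property.
Let $j\ge2$, $s\ge3$, $j+s\ge K_0$, $n\ge js$ and $g=g(n,j,s)$.
If $j$-graphs $G_1,\dots,G_s$ on the same $n$ vertices have no transversal, then there is a $j$-graph $T$, either a cover $\A(S)$ with $|S|=s-1$ or a clique on $js-1$ vertices, such that
\[
1-\frac{e(T)}g+\frac1s\sum_{i=1}^s\min\left\{1,\frac{|G_i\triangle T|}g\right\}\le L_0\left(1-\frac{\min_ie(G_i)}g\right).
\]
\end{thm}

To apply it, we replace edges by sets that offer many colours.

\begin{lma}\label{lma:near}
Let $1/k\ll\delta\ll\eps$, $s\ge3$ and $(1+\eps)ks\le n\le1000ks$.
Let $H_1,\dots,H_s$ be properly edge-coloured $k$-graphs on an $n$-set $V$, each with more than $h(n,k,s)$ edges, that have no rainbow transversal.
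Then some $(s-1)$-set $S$ satisfies $\sum_ie(H_i-S)\le\delta^4s^2N$.
\end{lma}

\begin{proof}
Let $1/k\ll\xi\ll\delta$.
Since $\binom nk\le1000s\binom{n-1}{k-1}\le3000sN$, it suffices to find $S$ such that the average of $\mu(H_i\setminus\A(S))$ over $i$ is $O(\xi^{1/4})$.
Put
\[
\kappa=\frac{h(n,k,s)}{\binom nk}=1-\prod_{r=0}^{s-2}\Bigl(1-\frac k{n-r}\Bigr)\ge\frac1{2000}.
\]
Let $|j-k|\le2$, and let $\hat V\subseteq V$ have at least $(1-\xi)n$ vertices.
Among $j$-graphs on $\hat V$, a cover has density $\kappa+O(\xi)$ by the product formula, while a clique on $js-1$ vertices has density at most $\xi$.
So Theorem~\ref{thm:ling} gives the following.
\begin{enumerate}
\item[($*$)] If $j$-graphs $G_1,\dots,G_s$ on $\hat V$ have densities at least $\kappa-O(\sqrt\xi)$ and no transversal, then the average of $\mu(G_i\triangle\A(S))$ is $O(\sqrt\xi)$ for some $(s-1)$-set $S\subseteq\hat V$.
\end{enumerate}

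\noindent\textbf{Case 1: $s\le k$.}
Let $G_i$ consist of the $(k+2)$-sets containing at least $s$ edges of $H_i$.
These edges intersect pairwise, so they have distinct colours.
Hence a transversal of $G_1,\dots,G_s$ would greedily give a rainbow transversal of $H_1,\dots,H_s$, and none exists.

Let $B$ be a random $(k+2)$-set and $e$ a random $k$-subset of $B$.
The probability that $e\in H_i$ and $B\notin G_i$ is at most $s/\binom{k+2}2\le2/k$.
So $\mu(G_i)\ge\kappa-2/k$, and ($*$) provides a set $S$.
The probability that $B\setminus e$ meets $S$ is at most $4/k$.
Therefore $\mu(H_i\setminus\A(S))\le\mu(G_i\setminus\A(S))+6/k$, as required.

\medskip
\noindent\textbf{Case 2: $s>k$.}
Let $G_i$ consist of the $(k-1)$-sets lying in at least $\xi n$ edges of $H_i$.
If $f$ is a random $(k-1)$-subset of a random $k$-set $e$, then $e\in H_i$ and $f\notin G_i$ with probability at most $2\xi$.
Hence $\mu(G_i)\ge\kappa-2\xi$, and for every $S$,
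\begin{equation}\label{eqn:back}
\mu(H_i\setminus\A(S))\le\mu(G_i\setminus\A(S))+2\xi .
\end{equation}

Choose a random set $R$ of $\lfloor\xi n\rfloor$ vertices and put $\hat V=V\setminus R$.
Let $G_i'$ consist of those $f\in G_i[\hat V]$ for which at least $2s$ vertices $w\in R$ satisfy $f\cup\{w\}\in H_i$.
For $v\in\hat V$, let $x(i,v)$ and $\hat x(i,v)$ be the densities of the links of $v$ in $G_i$ on $V\setminus\{v\}$ and on $\hat V\setminus\{v\}$.
Proposition~\ref{prp:var}(i) applies to $G_i$ and to its links with $\rho\le2\xi k/n$.
Moreover, given that $f\in G_i$ avoids $R$, the number of its extensions in $R$ is hypergeometric with mean at least $\xi^2n/2\ge4s$.
So $f\notin G_i'$ with probability at most $e^{-\xi^2n/16}\le\xi/s$.
By Markov's inequality, we can fix $R$ such that
\begin{gather}
\sum_i\bigl(\mu(G_i[\hat V])-\mu(G_i)\bigr)^2=O(\xi),\qquad\sum_i\mu(G_i[\hat V]\setminus G_i')=O(\xi),\label{eqn:R1}\\
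\sum_i\sum_{v\in\hat V}\bigl(\hat x(i,v)-x(i,v)\bigr)^2=O(\xi ks)=O(\xi s^2).\label{eqn:R2}
\end{gather}
A transversal of $G_1',\dots,G_s'$ could be extended greedily into $R$ to a rainbow transversal, since each earlier choice excludes one vertex and one colour.
So ($*$) applies to the $G_i'$ and provides a set $S$.
By~\eqref{eqn:R1}, the average of $\mu(G_i[\hat V]\triangle\A(S))$ is $O(\sqrt\xi)$, and the average of $\mu(G_i)$ is $\kappa+O(\sqrt\xi)$.

It remains to pass from $\hat V$ to $V$.
A random $(k-1)$-set $f\subseteq\hat V$ has $\E|f\cap S|^2\le2$.
By the Cauchy--Schwarz inequality,
\[
\frac{k-1}{|\hat V|}\sum_{v\in S}(1-\hat x(i,v))=\E\bigl[|f\cap S|\mathbf 1_{f\notin G_i}\bigr]\le\sqrt{2\mu(\A(S)\setminus G_i[\hat V])}.
\]
Thus $\sum_i\sum_{v\in S}(1-\hat x(i,v))=O(\xi^{1/4}s^2)$.
By~\eqref{eqn:R2} and Cauchy--Schwarz, the same holds with $x$ in place of $\hat x$.
Hence, on $V$, the average of $\mu(\A(S)\setminus G_i)$ is $O(\xi^{1/4})$.
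Since $\mu(\A(S))=\kappa+O(\xi)$, the average of $\mu(G_i\setminus\A(S))$ is also $O(\xi^{1/4})$.
Now~\eqref{eqn:back} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $1/k\ll\delta\ll1/L\ll\eps\le1/2$ and $\lambda=\eps/10$.
By Theorem~\ref{thm:linear}, we may assume that $n\le1000ks$.
Suppose that there is no rainbow transversal, and let $S$ be given by Lemma~\ref{lma:near}.

The square root in~\eqref{eqn:cover} is at most $(1+\eps)^{-1/2}\le1-\eps/4$.
The last term is at most $s^2((1+\eps)(s-2))^{1-k}<\eps/20$.
So~\eqref{eqn:cover} holds with $2\lambda$ in place of $\lambda$.
By Lemma~\ref{lma:cover}, every $(s-1)$-set is avoided by more than $2\lambda N$ edges of some $H_i$.
In particular, $s>1/\delta$.

By~\eqref{eqn:beta}, $\sum_i\sum_{v\in S}\beta(i,v)\le\delta^4s^2$.
Take a maximal set $I$ of indices for which there are distinct $v_i\in S$ with $\beta(i,v_i)\le\delta$.
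Then $s'=s-|I|$ satisfies $s'(s'-1)\delta\le\delta^4s^2$, so $1\le s'\le2\delta s$.
Apply Lemma~\ref{lma:key}.
We have excluded (A), so (B) holds, and $|X|\ge n-s\ge ks$.
Fewer than $s'$ vertices of $X$ lie in $S$.
Hence, for $i\in I'$, the link of $v_i$ in $H_i$ on $X$ has density at least $1-4\delta$.

Put $b=\lfloor\eps|X|/(4Lk)\rfloor\ge\eps s/(8L)\ge20$.
By (B) and the choice of constants, $\sum_{i\notin I'}1/\pi_{Lk}(F_i)\le b/3$.
Choose $b$ random disjoint $Lk$-sets in $X$, and let $U$ be the rest of $X$.
Note that $|U|\ge(1+\eps/2)ks$.
By Proposition~\ref{prp:var}(i), the densities on $U$ of the complements of the links above have variances summing to at most $4\delta$.
So, with probability greater than $9/10$, all these links have density at least $1-8\sqrt\delta$ on $U$.
By Lemma~\ref{lma:blocks}, we can fix such an outcome in which $X\setminus U$ contains a rainbow transversal of the $F_i$.
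Delete its colours from the links on $U$.
This leaves rainbow $(k-1)$-graphs $E_i$, $i\in I'$, of density at least $1-\beta$, where $\beta=9\sqrt\delta$.
It suffices to find a rainbow transversal of these.

Put $r=|I'|\ge s/2$, and choose $b'=\lfloor(1+\eps/2)s\rfloor$ random disjoint $(k-1)$-sets in $U$.
By Proposition~\ref{prp:var}(ii) and Chebyshev's inequality, a given $E_i$ misses more than $r/2$ of them with probability at most $100\beta/s$.
Call one of the sets \emph{poor} if it is missed by more than $r/2$ of the $E_i$.
The expected number of poor sets is at most $4\beta s$, so there are more than $b'-s$ of them with probability at most $8\beta/\eps$.
Finally, two different sets receive the same colour in some $E_i$ and $E_{i'}$ with probability at most $4s^4(s-1)^{1-k}$.
Hence some outcome avoids all these events.
Take $r$ of its sets that are not poor, and join each to the indices $i$ for which it lies in $E_i$.
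This bipartite graph has minimum degree at least $r/2$, so it has a perfect matching.
We obtain a rainbow transversal, a contradiction.
\end{proof}

\section{Rainbow transversals for fixed uniformity}\label{sec:fixed}

Throughout this section $k\ge3$ is fixed, and implicit constants may depend on it.
Two $k$-graphs on the same $n$ vertices are \emph{$\eps$-close} if they differ in at most $\eps n^k$ edges.

\begin{thm}[Chi, Sun and Wang~\cite{csw}]\label{thm:csw}
Let $H$ be a $k$-graph on $n\ge ks$ vertices with no matching of size $s$.
\begin{enumerate}
\item[\rm(i)] If $s$ is sufficiently large, then $e(H)\le g(n,k,s)$.
\item[\rm(ii)] If $s\to\infty$, $n/s$ is bounded and $e(H)\ge g(n,k,s)-o(n^k)$, then $H$ is $o(1)$-close to a cover $\A(S)$ with $|S|=s-1$ or to a clique on $ks-1$ vertices.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:csw}
Let $1/n\ll\delta\ll\eps$ and $n/(1000k)\le s\le n/k$.
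Let $H$ be a $k$-graph on $n$ vertices with $e(H)>g(n,k,s)$.
Suppose that $H$ is $\eps$-close neither to a cover $\A(S)$ with $|S|=s-1$ nor to a clique on $ks$ vertices.
Then deleting any $\delta n^k$ edges leaves a matching of size at least $s+\delta n$.
\end{cor}

\begin{proof}
Consider counterexamples with $n\to\infty$ and $\delta\to0$, and put $s^*=\lceil s+\delta n\rceil$.
If $ks^*\le n$, then Theorem~\ref{thm:csw}(ii), applied with $s^*$ after the deletion, gives a contradiction.
Otherwise $ks=n-o(n)$, and $H$ is $o(1)$-close to every clique on $ks$ vertices.
\end{proof}

We shall also use the theorem of Pippenger and Spencer~\cite{ps}, in the form given in~\cite{kahn}: a hypergraph of fixed uniformity, with maximum degree at most $\Delta$ and maximum codegree $o(\Delta)$, is a union of $(1+o(1))\Delta$ matchings.
It yields a rainbow transversal whenever there is room to spare.

\begin{lma}\label{lma:round}
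Let $1/n\ll\gamma<1/2$, and let $H_1,\dots,H_s$ be properly edge-coloured $k$-graphs on an $n$-set $V$, where $s\le n$.
Suppose that there are sets $V_i\subseteq V$ and reals $d_i\ge\gamma n$ such that
\begin{enumerate}
\item[\rm(a)] deleting at most $\gamma n^k$ edges from $H_i[V_i]$ always leaves a matching of size at least $d_i$;
\item[\rm(b)] $\sum_{i:\,v\in V_i}1/d_i\le1-\gamma$ for all $v\in V$.
\end{enumerate}
Then there is a rainbow transversal.
\end{lma}

\begin{proof}
By (a), $e(H_i)>\gamma n^k$.
By Azuma's inequality, a random set $R$ of $\lfloor\gamma^2n\rfloor$ vertices satisfies $e(H_i[R])\ge\gamma^{2k+1}n^k/2$ for all $i$ with high probability.
Fix such a set and put $\Delta=\lfloor n^{3/2}\rfloor$.

For each $i$ in turn, we select $\Delta$ edges of $H_i[V_i\setminus R]$ in rounds.
At the start of a round, forbid every edge already selected for $i$, every edge containing a pair of vertices that lies in at least $n$ selected edges, and every edge whose colour occurs on at least $n$ selected edges.
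Here we count the selections for all indices, so there are at most $n^{5/2}$ of them.
Hence $O(n^{k-1/2}+n^{5/2})=o(n^k)$ edges of $H_i$ are forbidden.
By (a), there is a matching of at least $d_i-|R|\ge(1-\gamma)d_i$ permitted edges in $V_i\setminus R$.
Select all of them, stopping when $\Delta$ edges have been selected for $i$.
This takes at most $\Delta/((1-\gamma)d_i)+1$ rounds.

Form a $(k+2)$-graph with an edge $\{i\}\cup e\cup\{c_i(e)\}$ for each $e$ selected for $i$, treating indices, vertices and colours as distinct objects.
It has $s\Delta$ edges.
Indices have degree $\Delta$, colours have degree at most $2n$, and by (b) vertices have degree at most $\Delta+n$.
All codegrees are at most $2n$.
By the Pippenger--Spencer theorem, it has a matching of size $(1-o(1))s$.
This is a rainbow transversal, avoiding $R$, of all but $o(n)$ of the $H_i$.
We complete it greedily inside $R$.
At each step, the used vertices of $R$ exclude $o(n^k)$ edges and the used colours exclude at most $n^2$.
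\end{proof}

The next lemma deals with the clique.
As in the uncoloured arguments of~\cite{csw,ling}, we first adjust the vertex set of the clique.
We then finish by switching, in the manner of Daykin and H\"aggkvist~\cite{dh}, with the switch arranged so that colours do not repeat.

\begin{lma}\label{lma:clique}
Let $1/n\ll\eta\ll1/k$.
Let $H_1,\dots,H_s$ be properly edge-coloured $k$-graphs on an $n$-set $V$, each with more than $\binom{ks-1}k$ edges.
Suppose that $\binom{ks}k\ge0.55\binom nk$, and that $K\subseteq V$ is a $ks$-set with $\sum_i|\binom Kk\setminus H_i|\le2\eta n^{k+1}$.
Then there is a rainbow transversal.
\end{lma}

\begin{proof}
Let $\eta\ll\theta\ll\tau\ll1/k$ and $\Lambda=\binom{ks}k=s\binom{ks-1}{k-1}$.
Regard $[s]$ and $V$ as disjoint, and call their elements \emph{points}.
A \emph{cell} is a set $\{i\}\cup e$ with $i\in[s]$ and $e\in\binom Vk$.
Let $\cH$ consist of the cells with $e\in H_i$, coloured $c_i(e)$.
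We need a rainbow matching of size $s$ in $\cH$.

Each point lies in at most $\binom nk\le1.82\Lambda$ cells, and any two points lie in at most $n^{k-1}$ cells.
Each colour occurs on at most $n^2$ edges of $\cH$, and on at most $n$ edges through any point.
So a greedy choice gives the following.
\begin{enumerate}
\item[(G)] Let $\cG\subseteq\cH$, and let $M$ be a rainbow matching with $|M|\le\theta n$.
Let $Z$ be a set of at most $\theta n$ uncovered points, each lying in at least $\tau n^k$ edges of $\cG$.
Then $M$ extends to a rainbow matching covering $Z$ by adding $|Z|$ edges of $\cG$.
\end{enumerate}

A point of $[s]\cup K$ is \emph{good} if it lies in at most $\theta n^k$ cells inside $[s]\cup K$ that are not in $\cH$.
At most $\theta n$ points of $[s]\cup K$ are not good.
Let $K_1$ be the set of good vertices and $b=ks-|K_1|$.
Call a vertex outside $K_1$ \emph{useful} if it lies in at least $\tau n^k$ edges of $\cH$ whose other vertices are in $K$.
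Let $A$ consist of $b$ useful vertices, or of all of them if there are fewer.
Put $K_2=K_1\cup A$ and $a=ks-|K_2|$.
Let $\cG$ consist of the edges of $\cH$ with a vertex outside $K_2$.

\begin{clm}
$\cG$ contains a rainbow matching of size $a$.
\end{clm}

\begin{proof}[Proof of Claim]
Let $a\ge1$, so that $A$ contains every useful vertex.
We have
\[
|\cG|>s\left(\binom{ks-1}k-\binom{ks-a}k\right)\ge0.99(a-1)\Lambda .
\]
This settles $a=1$, so let $a\ge2$.
A point of $[s]\cup K_2$ lies in at least $0.99\Lambda$ cells inside $[s]\cup K_2$.
Any other vertex is not useful, so it lies in at least $\Lambda-\tau n^k$ cells not in $\cH$.
Hence $\cG$ has maximum degree at most $0.9\Lambda$.

If $a$ points have degree at least $\tau n^k$ in $\cG$, then (G) applies.
Otherwise, deleting all such points leaves at least $0.09(a-1)\Lambda\ge0.04a\Lambda$ edges.
Each of these shares a point or a colour with at most $(k+1)\tau n^k+n^2<0.04\Lambda$ of them.
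So we can choose $a$ edges greedily.
\end{proof}

By (G), this matching extends to a rainbow matching $M_0$ in $\cH$, with $|M_0|\le2\theta n$, that covers $A$ and all indices that are not good.
It covers at least $a+|A|=b$ vertices outside $K_1$.
So it leaves uncovered $r=s-|M_0|\ge n/(4k)$ good indices and at least $kr$ good vertices.
Place these indices and $kr$ of these vertices in an array with $r$ rows and columns $0,1,\dots,k$, with the indices in column $0$.
Every row is a cell.
Choose the array, and a set $P$ of its rows, so that $M_0\cup P$ is a rainbow matching in $\cH$ and $|P|$ is maximum.

Suppose that some row $R_0$ is not in $P$.
Put $q=2^{k+2}$ and choose rows $R_1,\dots,R_{q-1}$ independently at random.
For $j\in\mathbb Z_q$, let $R_j'$ be the cell that takes its entry in column $c$ from $R_{j+2^c}$, for $0\le c\le k$.
With probability $1-o(1)$ the rows $R_0,\dots,R_{q-1}$ are distinct, and then the $R_j'$ rearrange their entries.
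At most one entry of $R_j'$ is taken from position $0$, and the others are independent and uniform in their columns.
We bound three bad events.
\begin{itemize}
\item Condition on one entry of $R_j'$, taking the one from position $0$ if it exists.
This point is good, so $R_j'\notin\cH$ with probability at most $\theta n^k/r^k\le(4k)^k\theta$.
\item Condition on the index and one vertex of $R_j'$, including any entry from position $0$.
As the colourings are proper, $R_j'$ has a colour of $M_0\cup P$ with probability at most $s/r^{k-1}=o(1)$.
\item Let $j\ne j'$.
The differences $2^c-2^{c'}$ with $c\ne c'$ are distinct modulo $q$, so $R_j'$ and $R_{j'}'$ use at most one common position.
Since $k\ge3$, some vertex of $R_j'$ comes from a non-zero position not used by $R_{j'}'$.
Condition on the rows in all other positions.
By properness, $R_j'$ has the colour of $R_{j'}'$ with probability at most $1/r$.
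\end{itemize}
Hence some outcome makes the $R_j'$ disjoint edges of $\cH$ with distinct new colours.
After the rearrangement, $P$ loses at most $q-1$ rows and gains $q$, a contradiction.
So $|P|=r$, and $M_0\cup P$ has size $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $1/n_1\ll\gamma\ll\zeta\ll\delta\ll\eps\ll\eta\ll1/k$.
We prove the statement for all $n\ge ks$ with $n-s\ge n_1$, by induction on $s$; then $n_0=2n_1$ suffices.
By Theorem~\ref{thm:linear}, we may assume that $s>n/(1000k)$, and in particular that $s$ is large.
Put $y=ks/n$.

\medskip
\noindent\textbf{Case 1: some $H_i$ is $\eps$-close to a cover $\A(S)$ with $|S|=s-1$.}
Here we delete a vertex of high degree, as in~\cite{hls,hlw}.
Since $e(H_i)>\binom{ks-1}k$, we have $y^k\le1-(1-1/k)^k+O(\eps)\le4/5$, and so $n-ks\ge n/(5k)$.
Some $v\in S$ lies in only $O(\eps n^{k-1})$ non-edges of $H_i$.
We check that
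\begin{equation}\label{eqn:ind}
g(n,k,s)-\binom{n-1}{k-1}\ge g(n-1,k,s-1).
\end{equation}
With $h$ in place of $g$ this is an identity.
If $n>(k+1)s$, then $g=h$ on the right, because $(1+1/k)^k>2$ and $s$ is large.
If $n\le(k+1)s$, then $(1+1/k)^{k-1}<k$ gives
\[
\binom{ks-1}k-\binom{ks-k-1}k\ge k\binom{ks-k-1}{k-1}\ge\binom{n-1}{k-1}.
\]
So~\eqref{eqn:ind} holds.
By induction, the $k$-graphs $H_j-v$ with $j\ne i$ have a rainbow transversal.
At least $\binom{n-ks}{k-1}-O(\eps n^{k-1})>s$ edges of $H_i$ contain $v$ and avoid it.
They have distinct colours, so one of them completes it.

\medskip
\noindent\textbf{Case 2: no $H_i$ is $\eps$-close to such a cover.}
Call $i$ \emph{tight} if $H_i$ is $\eps$-close to the clique on some $ks$-set $K_i$.
Take a maximal collection of disjoint pairs $\{i,j\}$ of tight indices with $|K_i\setminus K_j|\ge\eta n$.
Let $z$ be the number of indices that are paired or not tight.

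Suppose first that $z\ge\eps s$.
We choose $V_i$ and $d_i$ satisfying Lemma~\ref{lma:round}(a).
\begin{itemize}
\item If $i$ is not tight, take $V_i=V$ and $d_i=s+\delta n$, using Corollary~\ref{cor:csw}.
\item If $i$ is tight and unpaired, take $V_i=V$ and $d_i=s-\zeta n$.
This works by Theorem~\ref{thm:csw}(i), since $g(n,k,s)-\gamma n^k\ge g(n,k,s-\lfloor\zeta n\rfloor)$.
\item For a pair $\{i,j\}$, take disjoint sets $V_i\subseteq K_i$ and $V_j\subseteq K_j$, each of size at least $(ks+\eta n)/2-1$, and take $d_i=d_j=(s+\delta n)/2$.
This works because, after the deletion, a maximal matching leaves at most $\eta n/4$ vertices of $V_i$ uncovered.
\end{itemize}
Every vertex $v$ satisfies
\[
\sum_{i:\,v\in V_i}\frac1{d_i}\le\frac z{s+\delta n}+\frac{s-z}{s-\zeta n}\le\frac\eps{1+\delta}+\frac{1-\eps}{1-1000k\zeta}\le1-\gamma .
\]
So Lemma~\ref{lma:round} gives a rainbow transversal.

Now suppose that $z<\eps s$.
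Fix an unpaired tight index $j$ and put $K=K_j$.
Every unpaired tight $i$ has $|K\setminus K_i|<\eta n$.
Hence $\sum_i|\binom Kk\setminus H_i|\le(2\eps+\eta)n^{k+1}\le2\eta n^{k+1}$.
Since $h(n,k,s)<e(H_j)\le\binom{ks}k+\eps n^k$, we have
\[
y^3\ge y^k\ge1-e^{-y}-O(\eps).
\]
The function $1-e^{-y}-y^3$ is concave on $[0.001,0.8]$ and positive at both ends, so $y>0.8$.
As $1-e^{-0.8}>0.5506$, it follows that $\binom{ks}k\ge0.55\binom nk$.
Lemma~\ref{lma:clique} now gives a rainbow transversal.
\end{proof}

Our results do not cover the range $ks\le n<(1+\eps)ks$ when $k$ grows with $n$.
For $k=2$ or $s=2$ they give only the range of Theorem~\ref{thm:linear}, apart from the cases covered by Theorem~\ref{thm:fixed}.
It would be interesting to know whether $g(n,k,s)$ is the correct bound whenever $s\ge3$.

\begin{thebibliography}{99}

\bibitem{ah} R.~Aharoni and D.~Howard, A rainbow $r$-partite version of the Erd\H{o}s--Ko--Rado theorem, Combin. Probab. Comput. 26 (2017), 321--337.

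\bibitem{bpr} J.~Balogh, C.~Palmer and G.~Raeisi, Matchings in hypergraphs via Ore-degree conditions, arXiv:2603.06415.

\bibitem{csw} C.~Chi, S.~Sun and Y.~Wang, A proof of the Erd\H{o}s matching conjecture for large matchings via sharp tail probability for sums of i.i.d. nonnegative random variables, arXiv:2610.16203.

\bibitem{dh} D.~E. Daykin and R.~H\"aggkvist, Degrees giving independent edges in a hypergraph, Bull. Austral. Math. Soc. 23 (1981), 103--109.

\bibitem{erdos} P.~Erd\H{o}s, A problem on independent $r$-tuples, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 8 (1965), 93--95.

\bibitem{frankl} P.~Frankl, Improved bounds for Erd\H{o}s' matching conjecture, J. Combin. Theory Ser. A 120 (2013), 1068--1072.

\bibitem{fk1} P.~Frankl and A.~Kupavskii, Simple juntas for shifted families, Discrete Anal. (2020), Paper 14.

\bibitem{fk2} P.~Frankl and A.~Kupavskii, The Erd\H{o}s matching conjecture and concentration inequalities, J. Combin. Theory Ser. B 157 (2022), 366--400.

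\bibitem{gm} C.~Godsil and K.~Meagher, Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches, Cambridge University Press, 2016.

\bibitem{hlw} H.~Huang, T.~Li and G.~Wang, Rainbow matchings in properly-colored hypergraphs, Electron. J. Combin. 26 (2019); arXiv:1808.04954.

\bibitem{hls} H.~Huang, P.-S. Loh and B.~Sudakov, The size of a hypergraph and its matching number, Combin. Probab. Comput. 21 (2012), 442--450.

\bibitem{kahn} J.~Kahn, Asymptotically good list-colorings, J. Combin. Theory Ser. A 73 (1996), 1--59.

\bibitem{kllm} P.~Keevash, N.~Lifshitz, E.~Long and D.~Minzer, Tur\'an problems for expanded hypergraphs, Combinatorica 45 (2025).

\bibitem{kmsv} P.~Keevash, D.~Mubayi, B.~Sudakov and J.~Verstra\"ete, Rainbow Tur\'an problems, Combin. Probab. Comput. 16 (2007), 109--126.

\bibitem{kup} A.~Kupavskii, Rainbow version of the Erd\H{o}s matching conjecture via concentration, Comb. Theory 3 (2023); arXiv:2104.08083.

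\bibitem{ling} Z.~Ling, On the Erd\H{o}s matching conjecture and its rainbow version, arXiv:2612.27190.

\bibitem{ps} N.~Pippenger and J.~Spencer, Asymptotic behavior of the chromatic index for hypergraphs, J. Combin. Theory Ser. A 51 (1989), 24--42.

\end{thebibliography}

\end{document}
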